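\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=14.8cm,textheight=22.6cm,centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\simq}{\sim_{\Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Supp}{\operatorname{Supp}}
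\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\lct}{\operatorname{lct}}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=3pt}
\title[Successive minima of anticanonical divisors]{Optimal bounds for the successive minima of anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,B)$ be a projective $\eps$-lc pair with $-(K_X+B)$ nef, and let $r$ be the dimension of the fibres of the maximal rationally connected fibration of $X$. We prove that the $i$-th successive minimum of $-K_X$, in the sense of Ambro and Ito, is at most $C_r\eps^{-(2^{r-i}-1)}$ for $i\le r$ and vanishes for $i>r$. Each of these exponents is optimal. Thus an anticanonical $\Q$-divisor on an $\eps$-lc Fano $n$-fold has multiplicity $O(\eps^{-(2^{n-1}-1)})$ at a general point. We deduce optimal exponents for the index of $-K_X$ with respect to a moving Weil divisor and for all anti-plurigenera. No bigness is assumed, and the constants do not depend on $\dim X$. The proof pushes discrepancy functions down a tower of terminal Mori fibre spaces, working over the geometric generic point of each level in turn.
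\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
We work over the complex numbers, and all boundaries have rational coefficients.

The volume of a divisor measures the total size of its linear systems. The successive minima of Ambro and Ito \cite{AI20} measure that size one direction at a time. Let $L$ be a $\Q$-divisor on a normal projective $n$-fold $X$, and let $x$ be a smooth point. For $t\ge0$ put
\[
 \Bs_x(L,t)=\bigcap\{\Supp D:\ 0\le D\simq L,\ \mult_xD>t\},
\]
the empty intersection being $X$, and define
\begin{equation}\label{eq:minima}
 \mu_i(L,x)=\inf\{t\ge0:\ \codim_x\Bs_x(L,t)<i\},\qquad 1\le i\le n.
\end{equation}
Here $\codim_x$ is the least codimension of a component through $x$. Then $\mu_1\ge\dots\ge\mu_n$. The first minimum is the supremum of the multiplicities at $x$, and for ample $L$ the last one is the Seshadri constant. For a big $\Q$-Cartier divisor and a very general point, Ambro and Ito prove an analogue of Minkowski's second theorem:
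\begin{equation}\label{eq:minkowski}
 \prod_{i=1}^n\mu_i(L,x)\le\vol(L)\le n!\prod_{i=1}^n\mu_i(L,x).
\end{equation}

How large can each minimum of $-K_X$ be when $X$ is an $\eps$-lc Fano variety? The last one is at most $n+1$, whatever $\eps$ is; see Bauer--Szemberg \cite{BS09} and Liu--Zhuang \cite{LZ18}. The others are bounded for fixed $\eps$ by Birkar's theorem \cite{Bir21}, but not uniformly in $\eps$. Bie, Du and Yu \cite{BDY}, building on a method of Jiao \cite{Jiao}, recently found the optimal exponents of $\eps^{-1}$ for the anticanonical volume and for the inverse of the anticanonical lc threshold. They are $2^n-n-1$ and $2^n-1$. These results control the product of the minima and give a polynomial bound for the largest one. They do not determine the order of growth of the individual minima.

We determine all of these orders. The result holds for every $\eps$-lc pair with nef anti-log canonical divisor, so $-K_X$ need not be big and the varieties need not form a bounded family. Write $r(X)$ for the dimension of a general fibre of the maximal rationally connected fibration of a resolution of $X$. For a variety of Fano type, $r(X)=\dim X$ by \cite{Zha06}.

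\begin{theorem}\label{thm:main}
For every integer $r\ge0$ there is a constant $C_r>0$ with the following property. Let $0<\eps\le1$, and let $(X,B)$ be a projective $\eps$-lc pair such that $-(K_X+B)$ is nef and $r(X)=r$. Then, at a very general point $x\in X$,
\begin{equation}\label{eq:main}
 \mu_i(-K_X,x)\le C_r\,\eps^{-(2^{r-i}-1)}\qquad(1\le i\le r),
\end{equation}
and $\mu_i(-K_X,x)=0$ for $i>r$.

For all $1\le i\le r\le n$, the exponent $2^{r-i}-1$ is the smallest possible for $n$-folds with $r(X)=r$. When $r=n$, one sequence of weighted projective spaces attains all $n$ exponents at once.
\end{theorem}

For Fano fourfolds the exponents of $\mu_1,\dots,\mu_4$ are $7,3,1,0$. In general, the case $i=1$ says that an effective anticanonical $\Q$-divisor on an $\eps$-lc Fano $n$-fold has multiplicity at most $C_n\eps^{-(2^{n-1}-1)}$ at a very general point. In fact this holds on a dense open set; see Remark~\ref{rem:open}. The exponent is about half of the one furnished by the optimal lc threshold. We make no claim about the best constants $C_r$.

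The first application is a bound of Kobayashi--Ochiai type for Weil divisors. It shows how the possible index decreases as the divisor moves in more directions.

\begin{corollary}\label{cor:index}
Let $(X,B)$ be as in Theorem~\ref{thm:main}. Let $H$ be an integral Weil divisor such that the image of the rational map given by $|H|$ has dimension at least $i\ge1$. Suppose that $-K_X-\lambda H$ is $\Q$-linearly equivalent to an effective divisor, for a rational number $\lambda>0$. Then $i\le r$ and
\[
 \lambda\le C_r\,\eps^{-(2^{r-i}-1)}.
\]
The exponent is optimal, even for Fano varieties with $-K_X\simq\lambda H$.
\end{corollary}

The same argument controls each anti-plurigenus and the lc threshold.

\begin{theorem}\label{thm:sections}
After enlarging $C_r$, the following hold for every pair $(X,B)$ as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item For every integer $m\ge1$,
\[
 h^0(X,\OO_X(-mK_X))\le C_r\,m^r\eps^{-(2^r-r-1)}.
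\]
The exponent of $\eps^{-1}$ is optimal for each fixed $m$.
\item For every effective $\Q$-divisor $H\simq-(K_X+B)$,
\[
 \lct(X,B;H)\ge C_r^{-1}\eps^{2^r-1}.
\]
\end{enumerate}
\end{theorem}

For log Fano pairs, part (2) and the limit of part (1) as $m\to\infty$ are due to Bie, Du and Yu \cite{BDY}. Two of their estimates, applied on terminal Fano fibres, are the quantitative input of this paper. They are stated in Section~\ref{sec:fibre}.

\subsection{Outline of the proof}
Starting from $X$, we alternately take a terminalization and pass to the base of a Mori fibre space. This gives a tower of rational maps
\[
 X=Z_0\dashrightarrow Z_1\dashrightarrow\cdots\dashrightarrow Z_s
\]
in which each step has a terminal Fano model for its geometric generic fibre, and $Z_s$ is not uniruled. Such towers are a standard tool in boundedness problems; see \cite{BDS24,BirFib}. Put $r_j=\dim X-\dim Z_j$.

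The central estimate concerns a very general fibre of $X\dashrightarrow Z_\ell$. We show that every effective divisor in the restricted anticanonical class has multiplicity
\[
 O\bigl(\eps^{-(2^{r_{\ell-1}}-1)}\bigr)
\]
at a very general point of that fibre. The exponent involves $r_{\ell-1}$, although the fibre has dimension $r_\ell$. To prove this, we mix the divisor with the boundary $B$ and push the mixture down the tower by the canonical bundle formula. The mixing follows the recursion in \cite[Section~6]{BDY}, and each step costs a power of $\eps$. We stop one step early. What remains is a generalized boundary on a terminal Fano variety, and its multiplicity at a smooth point is bounded independently of $\eps$.

The divisor on the fibre need not extend to $X$, so the whole descent takes place over the algebraic closure of $\C(Z_\ell)$. Effectivity of the intermediate boundaries is then not automatic. It comes from a comparison between the log discrepancies of consecutive bases, Lemma~\ref{lem:lift}. Finally, no anticanonical divisor contains a general fibre over $Z_s$. This is why the exponents depend on $r(X)$ and not on $\dim X$.

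Section~\ref{sec:prelim} sets up discrepancy functions. Section~\ref{sec:fibre} treats one Mori fibre space, and Section~\ref{sec:tower} treats the tower. The multiplicity estimate is proved in Section~\ref{sec:mult}, and the upper bounds follow in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains the examples that prove optimality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Our terminology is that of \cite{KM98}. We will also work over algebraic closures of finitely generated extensions of $\C$. Such a field is abstractly isomorphic to $\C$, so results on complex varieties apply over it. In this section $k$ denotes a field of this kind.

Let $K$ be a function field over $k$. By a \emph{valuation} of $K$ we mean a nonnegative rational multiple of $\ord_E$, where $E$ is a prime divisor on a normal model of $K$. The trivial valuation is allowed, also when $K=k$. The valuations $\ord_E$ are called \emph{normalized}. The restriction of a valuation to an intermediate field is again a valuation in this sense. We write $A_{Y,\Delta}$ for the log discrepancy of a sub-pair $(Y,\Delta)$, extended homogeneously to all valuations, and $A_Y$ when $\Delta=0$.

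\subsection{Discrepancy functions}
A \emph{discrepancy function} on $K$ is a function of the form $a=A_{Y,\Delta}$, where $Y$ is a smooth projective model of $K$ and $\Delta$ is a $\Q$-divisor with coefficients of either sign. We use three properties of such a function.
\begin{enumerate}
\item It is \emph{anti-nef} if $(Y,\Delta)$ can be chosen with $-(K_Y+\Delta)$ nef.
\item It is \emph{$\delta$-lc} if $a(v)\ge\delta$ for every normalized valuation $v$.
\item It is \emph{effective on} a normal model $W$ if $a(\ord_P)\le1$ for every prime divisor $P\subset W$.
\end{enumerate}
The nefness in (1) persists under crepant pullback to higher models. Hence convex rational combinations of anti-nef functions are anti-nef.

An anti-nef function is the log discrepancy of a generalized Calabi--Yau sub-pair. Indeed, given a normal projective model $W$, choose $Y$ to dominate it, and push forward $\Delta$ and the nef divisor $M=-(K_Y+\Delta)$. We get $K_W+\Delta_W+M_W=0$, and condition (3) says that $\Delta_W\ge0$.

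\begin{lemma}\label{lem:rigid}
Let $Y$ be a normal projective $\Q$-Gorenstein variety with $K_Y$ pseudo-effective. If $b$ is an anti-nef discrepancy function with $b\le A_Y$, then $b=A_Y$.
\end{lemma}
\begin{proof}
We may assume $m=\dim Y>0$. Write $b=A_{Y',\Delta}$ on a resolution $p:Y'\to Y$, with $-(K_{Y'}+\Delta)$ nef. The hypothesis gives $K_{Y'}+\Delta=p^*K_Y+N$ with $N\ge0$. For an ample divisor $H$ on $Y'$,
\[
 N\cdot H^{m-1}\le(K_{Y'}+\Delta)\cdot H^{m-1}\le0.
\]
Thus $N=0$.
\end{proof}

\subsection{Geometric generic fibres}\label{subsec:generic}
Let $k\subset K'\subset K$, with $K'$ algebraically closed in $K$. Let $k'$ be an algebraic closure of $K'$. Then $K\otimes_{K'}k'$ is a function field over $k'$.

Restriction maps the valuations of this field onto the valuations of $K$ which are trivial on $K'$. In characteristic zero, $k'/K'$ is a union of finite separable extensions. Restriction therefore preserves normalization and log discrepancies. More precisely, write $a=A_{Y,\Delta}$, where $Y$ maps to a model of $K'$. Then the function $v\mapsto a(v|_K)$ is the log discrepancy of the geometric generic fibre of $(Y,\Delta)$. We denote it by $a$ again. It is anti-nef, respectively $\delta$-lc, if the original function is.

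We will need to lift valuations compatibly. Let $K'\subset K''\subset K$. Let $\bar w$ be a valuation of $K''\otimes_{K'}k'$, and let $v$ be a valuation of $K$ with $v|_{K''}=\bar w|_{K''}$. Then some valuation of $K\otimes_{K'}k'$ restricts to both $v$ and $\bar w$. To find it, take any extension of $v$ and move it by $\operatorname{Gal}(k'/K')$, which acts transitively on the extensions of $v|_{K''}$.

\subsection{The canonical bundle formula}
With $K'\subset K$ as above, define the \emph{direct image} of a discrepancy function $a$ by
\[
 a_*(w)=\inf\{a(v):\ v|_{K'}=w\}.
\]
The generalized canonical bundle formula of Filipazzi \cite[Theorem~1.4]{Fil20}, which extends that of Ambro \cite{Amb04}, takes the following form.

\begin{theorem}\label{thm:cbf}
Let $a$ be an anti-nef discrepancy function on $K$. Assume that $a$ is effective on some normal projective model of $K$ over $K'$, and that $a(v)>0$ for every nontrivial valuation $v$ which is trivial on $K'$. Then $a_*$ is an anti-nef discrepancy function on $K'$.
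\end{theorem}

To compare with the usual statement, extend the given model to a contraction of projective $k$-varieties. The associated generalized sub-pair has effective boundary and is generalized klt over the generic point. Its discriminant has coefficient $1-a_*(\ord_P)$ at a prime divisor $P$ over the base. The conclusion says that its moduli b-divisor is $\Q$-Cartier and b-nef. Note that under these hypotheses
\begin{equation}\label{eq:push}
 a(v)\ge a_*(v|_{K'})
\end{equation}
for every $v$, with the right-hand side equal to zero when $v|_{K'}$ is trivial.

\section{Estimates on a terminal Mori fibre space}\label{sec:fibre}

\subsection{The two quantitative inputs}
\begin{theorem}[{\cite[Theorem~1.3 and Corollary~6.2]{BDY}}]\label{thm:interp}
For every $d\ge1$ there is a rational number $0<\gamma_d\le1$ with the following property. Let $F$ be a terminal Fano $d$-fold, and let $a,b$ be anti-nef discrepancy functions which are effective on $F$. If $a$ is $\delta$-lc, where $0<\delta\le1$, then
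\[
 (1-\sigma)a+\sigma b\ge0\qquad\text{for }\ 0\le\sigma\le\gamma_d\,\delta^{2^d-1}.
\]
\end{theorem}

The cited result is stated for generalized pairs on $\Q$-factorial varieties of Fano type. We apply it on a small $\Q$-factorialization of $F$. The function $A_F$ is itself anti-nef, $1$-lc and effective on $F$. Taking $a=A_F$ gives a bound with no singularity parameter:
\begin{equation}\label{eq:free}
 b\ge-\gamma_d^{-1}A_F.
\end{equation}

\begin{theorem}[{\cite[Proposition~5.5]{BDY}}]\label{thm:disc}
For every $d\ge1$ there is $\kappa'_d>0$ with the following property. Let $W\to Z$ be a projective contraction of normal varieties whose geometric generic fibre is a terminal Fano $d$-fold. Let $(W,\Gamma)$ be a $\delta$-lc pair with $\Gamma\ge0$ and $K_W+\Gamma\simq0$. If a valuation $v$ of $\C(W)$ restricts to a normalized valuation with centre on $Z$, then
\[
 A_{W,\Gamma}(v)\ge\kappa'_d\,\delta^{2^d}.
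\]
\end{theorem}

\subsection{Direct images}
In the rest of this section, $f:W\to Z$ is a Mori fibre space of projective varieties of relative dimension $d$, with $W$ terminal and $\Q$-factorial. The base $Z$ is then $\Q$-factorial. We first extend Theorem~\ref{thm:disc} to anti-nef functions by the usual perturbation of the nef part.

\begin{lemma}\label{lem:disc}
There is a rational number $0<\kappa_d\le1$, depending only on $d$, with the following property. If $a$ is anti-nef, effective on $W$ and $\delta$-lc, where $0<\delta\le1$, then its direct image on $\C(Z)$ is anti-nef and $\kappa_d\delta^{2^d}$-lc.
\end{lemma}
\begin{proof}
The first assertion is Theorem~\ref{thm:cbf}. Fix a valuation $v$ whose restriction $w$ to $\C(Z)$ is normalized. Choose a resolution $p:Y\to W$ with $a=A_{Y,\Delta}$ and $-(K_Y+\Delta)$ nef, such that the union of $\Supp\Delta$ and the exceptional locus is a simple normal crossing divisor. Write $K_Y+\Delta_0=p^*K_W$. Let $E\ge0$ be exceptional with $-E$ ample over $W$. For rational numbers $0<\theta\ll\lambda\ll1$, put
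\[
 \Delta'=(1-\lambda)\Delta+\lambda\Delta_0+\theta E.
\]
Its coefficients are at most $1-\delta/2$, and
\[
 -(K_Y+\Delta')=-(1-\lambda)(K_Y+\Delta)+\bigl(\lambda p^*(-K_W)-\theta E\bigr)
\]
is ample over $Z$.

Restrict to an affine open subset of $Z$ meeting the centre of $w$. Choose a general effective $G\simq-(K_Y+\Delta')$ with coefficients at most $1/2$, and put $\Gamma=p_*(\Delta'+G)$. Then $\Gamma\ge0$ and $K_W+\Gamma\simq0$. The pair $(W,\Gamma)$ is crepant to the log smooth sub-pair $(Y,\Delta'+G)$, so it is $\delta/2$-lc. By Theorem~\ref{thm:disc},
\[
 \kappa'_d(\delta/2)^{2^d}\le A_{W,\Gamma}(v)\le(1-\lambda)a(v)+\lambda A_W(v).
\]
Let $\lambda$ tend to zero, and then take the infimum over $v$.
\end{proof}

The next lemma involves no boundary. It will keep the direct images of all our functions effective.

\begin{lemma}\label{lem:lift}
Every valuation $w$ of $\C(Z)$ is the restriction of a valuation $v$ of $\C(W)$ with $A_W(v)\le A_Z(w)$.
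\end{lemma}
\begin{proof}
We may assume $w=\ord_P$ for a prime divisor $P$ on a resolution $q:Z'\to Z$. Choose a resolution $p:Y\to W$ with a morphism $g:Y\to Z'$, such that $g^*P$ and the exceptional locus of $p$ together have simple normal crossing support. Put
\[
 c=\min_E\frac{A_W(\ord_E)}{\ord_E(g^*P)},
\]
where $E$ runs over the components of $g^*P$ dominating $P$. It is enough to prove $c\le A_Z(w)$.

Take a divisor $H$ on $Z$ with $-K_W+f^*H$ ample. Let $G\simq-K_W+f^*H$ be a general effective divisor with coefficients at most $1/2$. Then $(W,G)$ is klt, and $p^*G$ is smooth and transverse to the chosen normal crossing divisor. Hence $c$ is the lc threshold of $g^*P$, over the generic point of $P$, with respect to the crepant pullback of $(W,G)$.

The canonical bundle formula \cite{Amb04} for $(W,G)\to Z$ gives a generalized pair $(Z,B_Z+M_Z)$ whose generalized log discrepancy at $P$ is $c$. Its discriminant $B_Z$ is effective because $G$ is. Passing to a higher model does not change $c$, so we may assume that the moduli part descends to a nef divisor $M'$ on $Z'$. The negativity lemma gives $q^*M_Z\ge M'$. Therefore
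\[
 c=A_Z(w)-\ord_P(q^*B_Z)-\ord_P(q^*M_Z-M')\le A_Z(w).\qedhere
\]
\end{proof}

\section{Descent along a tower of Mori fibre spaces}\label{sec:tower}

Until the end of Section~\ref{sec:proof}, $(X,B)$ is a pair as in Theorem~\ref{thm:main}. We may replace $\eps$ by a rational number in $[\eps/2,\eps]$. We may also replace $X$ by a small $\Q$-factorialization \cite[Corollary~1.4.3]{BCHM}. This changes neither the linear systems nor the variety near a general point. Put $a=A_{X,B}$. This function is anti-nef and $\eps$-lc, and $a\le A_X$.

\subsection{Construction of the tower}
\begin{proposition}\label{prop:tower}
There are $\Q$-factorial projective varieties $X=Z_0,Z_1,\dots,Z_s$, with function fields $K_0\supset K_1\supset\dots\supset K_s$, and anti-nef discrepancy functions $a_j$ on $K_j$ with $a_0=a$, such that the following hold.
\begin{enumerate}
\item For $j<s$ there is a $\Q$-factorial terminal Mori fibre space $W_j\to Z_{j+1}$, of relative dimension $d_j$, with $\C(W_j)=K_j$. The function $A_{Z_j}$ is effective on $W_j$.
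\item For $j<s$, every valuation $w$ of $K_{j+1}$ is the restriction of a valuation $v$ of $K_j$ with $A_{Z_j}(v)\le A_{Z_{j+1}}(w)$.
\item We have $a_{j+1}=(a_j)_*$ and $a_j\le A_{Z_j}$. Moreover $a_j$ is $\delta_j$-lc, where
\[
 \delta_0=\eps,\qquad\delta_{j+1}=\kappa_{d_j}\delta_j^{2^{d_j}}.
\]
\item The only anti-nef discrepancy function $b\le A_{Z_s}$ on $K_s$ is $A_{Z_s}$.
\item We have $\dim X-\dim Z_s=r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $Z_j$ and $a_j$ have been constructed. Since $A_{Z_j}\ge a_j$, the variety $Z_j$ is klt. Let $Y_j\to Z_j$ be a $\Q$-factorial terminalization. It extracts only divisors of log discrepancy at most one. Thus $A_{Z_j}$ is effective on $Y_j$, and $A_{Z_j}\le A_{Y_j}$.

If $Y_j$ is a point or $K_{Y_j}$ is pseudo-effective, put $s=j$. Otherwise, by \cite[Corollary~1.3.3]{BCHM}, a $K_{Y_j}$-MMP ends with a terminal Mori fibre space $W_j\to Z_{j+1}$. The MMP extracts no divisor, which gives (1). It does not decrease discrepancies, so $A_{Z_j}\le A_{W_j}$, and Lemma~\ref{lem:lift} gives (2). By (1), the function $a_j$ is effective on $W_j$. Lemma~\ref{lem:disc} shows that $a_{j+1}=(a_j)_*$ is anti-nef and $\delta_{j+1}$-lc. The inequality $a_{j+1}\le A_{Z_{j+1}}$ follows from (2). The dimension drops at every step, so the process stops.

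If $b\le A_{Z_s}$ is anti-nef, then $b\le A_{Z_s}\le A_{Y_s}$, and Lemma~\ref{lem:rigid} makes these equalities. This proves (4). Terminal Fano varieties are rationally connected \cite{Zha06}. By \cite{GHS03}, so are the general fibres of $X\dashrightarrow Z_s$. Since $Z_s$ is not uniruled, this map is the maximal rationally connected fibration, and (5) follows.
\end{proof}

Let $F_j$ be the geometric generic fibre of $W_j\to Z_{j+1}$. It is a terminal Fano $d_j$-fold. Put
\[
 r_j=d_0+\dots+d_{j-1},\qquad
 \tau_j=\tfrac12\gamma_{d_j}\delta_j^{2^{d_j}-1},\qquad
 t_j=\tau_0\cdots\tau_{j-1},
\]
so that $r_0=0$, $r_s=r$ and $t_0=1$. Up to positive factors depending only on $d_0,\dots,d_{s-1}$, the number $\delta_j$ equals $\eps^{2^{r_j}}$ and $\tau_j$ equals $\eps^{2^{r_{j+1}}-2^{r_j}}$. The exponents telescope. There are finitely many sequences $(d_j)$ with sum $r$, so there is $c_r>0$, depending only on $r$, with
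\begin{equation}\label{eq:tj}
 t_j\ge c_r\,\eps^{2^{r_j}-1}\qquad(0\le j\le s).
\end{equation}

\subsection{Descent over an intermediate level}
Set $K_{s+1}=\C$. Fix $1\le\ell\le s+1$, and let $k$ be an algebraic closure of $K_\ell$. For $j\le\ell$ put
\[
 L_j=K_j\otimes_{K_\ell}k.
\]
These are function fields over $k$, each algebraically closed in the preceding one. For $\ell=s+1$ we simply have $L_j=K_j$. As in Section~\ref{subsec:generic}, we regard $a_j$ and $A_{Z_j}$ as discrepancy functions on $L_j$.

\begin{proposition}\label{prop:descent}
Let $b$ be an anti-nef discrepancy function on $L_0$ with $b\le A_X$. For each $0\le j\le\ell-1$ there is an anti-nef discrepancy function $b_j\le A_{Z_j}$ on $L_j$ such that
\begin{equation}\label{eq:descent}
 (1-t_j)\,a(v)+t_j\,b(v)\ge b_j(v|_{L_j})
\end{equation}
for every valuation $v$ of $L_0$.
\end{proposition}
\begin{proof}
Take $b_0=b$. Suppose that $b_j$ is given and $j+1\le\ell-1$. An algebraic closure of $L_{j+1}$ is also one of $K_{j+1}$, so $F_j$ is a model of the geometric generic fibre of $L_j/L_{j+1}$. Every prime divisor of $F_j$ lies over a prime divisor of $W_j$. Both $a_j$ and $b_j$ are at most $A_{Z_j}$, so they are effective on $F_j$ by Proposition~\ref{prop:tower}(1).

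By Theorem~\ref{thm:interp}, the function $(1-2\tau_j)a_j+2\tau_jb_j$ is nonnegative on valuations trivial on $L_{j+1}$. On these valuations the anti-nef function
\[
 e=(1-\tau_j)a_j+\tau_jb_j
\]
is therefore at least $a_j/2$. Theorem~\ref{thm:cbf} applies, with the model obtained from the generic fibre of $W_j\to Z_{j+1}$ by base change to $L_{j+1}$. It shows that $b_{j+1}=e_*$ is anti-nef.

Let $w$ be a valuation of $L_{j+1}$. By Proposition~\ref{prop:tower}(2) and the lifting statement in Section~\ref{subsec:generic}, it extends to a valuation $u$ of $L_j$ with $A_{Z_j}(u)\le A_{Z_{j+1}}(w)$. Hence
\[
 b_{j+1}(w)\le e(u)\le A_{Z_j}(u)\le A_{Z_{j+1}}(w).
\]

Finally, repeated use of \eqref{eq:push} gives $a(v)\ge a_j(v|_{L_j})$. Since $t_{j+1}=\tau_jt_j$,
\begin{align*}
 (1-t_{j+1})a(v)+t_{j+1}b(v)
 &=(1-\tau_j)a(v)+\tau_j\bigl((1-t_j)a(v)+t_jb(v)\bigr)\\
 &\ge e(v|_{L_j})\ \ge\ b_{j+1}(v|_{L_{j+1}}).\qedhere
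\end{align*}
\end{proof}

\begin{corollary}\label{cor:global}
Let $b\le A_X$ be an anti-nef discrepancy function on $\C(X)$. For every valuation $v$ of $\C(X)$,
\[
 (1-t_s)\,a(v)+t_s\,b(v)\ge A_{Z_s}(v|_{K_s})\ge0.
\]
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:descent} with $\ell=s+1$ and $j=s$. By Proposition~\ref{prop:tower}(4) we have $b_s=A_{Z_s}$, and $Z_s$ is klt.
\end{proof}

\section{Multiplicities on the fibres of the tower}\label{sec:mult}

Choose smooth projective models $T_j$ of the fields $K_j$, with morphisms
\[
 T_0\to T_1\to\dots\to T_s,
\]
such that $T_j$ dominates $Z_j$ and, for $j<s$, also $W_j$. Let $p:T_0\to X$ be the birational morphism, and put $L=-p^*K_X$.

Fix a dense open set $U\subset T_0$ with the following properties. Each map $T_0\to T_j$ is smooth over a neighbourhood of the image of $U$. Near that image, $T_j$ maps isomorphically to $Z_j$ and, for $j<s$, to $W_j$. Finally, $p(U)$ does not meet $\Supp B$. We identify $U$ with $p(U)$. For $x\in U$ let $V_j(x)$ be the fibre of $T_0\to T_j$ through $x$. We obtain a flag of smooth connected projective varieties
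\[
 \{x\}=V_0(x)\subset V_1(x)\subset\dots\subset V_s(x),\qquad\dim V_j(x)=r_j.
\]

\subsection{The multiplicity estimate}
For $1\le\ell\le s$ define
\begin{equation}\label{eq:beta}
 \beta_\ell=\frac{r_\ell+d_{\ell-1}\gamma_{d_{\ell-1}}^{-1}}{t_{\ell-1}}.
\end{equation}
By \eqref{eq:tj}, there is a constant $C'_r$, depending only on $r$, such that
\begin{equation}\label{eq:betabound}
 1\le\beta_\ell\le C'_r\,\eps^{-(2^{r_{\ell-1}}-1)}.
\end{equation}

\begin{proposition}\label{prop:mult}
Let $x\in U$ be very general and let $1\le\ell\le s$. Every effective $\Q$-divisor $D\simq L|_{V_\ell(x)}$ on $V_\ell(x)$ satisfies $\mult_xD\le\beta_\ell$.
\end{proposition}
\begin{proof}
Let $k$ be an algebraic closure of $K_\ell$, and let $V$ be the geometric generic fibre of $T_0\to T_\ell$. We first prove the bound on $V$, at any closed point $\xi$ lying over $U$.

Let $0\le D\simq L|_V$. Write $K_{T_0}+\Delta=p^*K_X$. Then $K_V+\Delta|_V+D\simq0$. Consequently
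\[
 b(v)=A_X(v)-v(D)
\]
is an anti-nef discrepancy function on $k(V)=L_0$, and $b\le A_X$. Proposition~\ref{prop:descent} gives an anti-nef function $b_{\ell-1}\le A_{Z_{\ell-1}}$ on $L_{\ell-1}$. This field is the function field of the terminal Fano variety $F=F_{\ell-1}$ over $k$, and $b_{\ell-1}$ is effective on $F$. By \eqref{eq:free},
\[
 b_{\ell-1}\ge-\gamma_{d_{\ell-1}}^{-1}A_F.
\]

Let $v$ be the order of vanishing at $\xi$. By the choice of $U$,
\[
 a(v)=A_X(v)=\dim V=r_\ell,\qquad b(v)=r_\ell-\mult_\xi D.
\]
The rational map $V\dashrightarrow F$ is a smooth morphism near $\xi$ and sends $\xi$ to a smooth point. Thus $v$ restricts to the order of vanishing at that point, which has log discrepancy $d_{\ell-1}$. Inequality \eqref{eq:descent} now reads
\[
 r_\ell-t_{\ell-1}\mult_\xi D\ge-\gamma_{d_{\ell-1}}^{-1}d_{\ell-1}.
\]
Hence $\mult_\xi D\le\beta_\ell$.

To pass to closed fibres, fix positive integers $m,q$ with $mK_X$ Cartier and $q>m\beta_\ell$. Consider the smooth projective family $U\times_{T_\ell}T_0\to U$ and its diagonal section. The $q$-th power of the ideal of the section is flat over $U$. Therefore
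\[
 x\longmapsto h^0\bigl(V_\ell(x),\OO(mL)\otimes\mathfrak m_x^q\bigr)
\]
is upper semicontinuous on the scheme $U$. It vanishes at the image of $\xi$, hence on a dense open set. Intersecting these open sets over the countably many pairs $(m,q)$ proves the proposition.
\end{proof}

\begin{remark}\label{rem:open}
If $X$ is rationally connected and $\ell=s$, then $k=\C$ and $V=T_0$. The last paragraph of the proof is not needed, and the bound for $\mu_1(-K_X,x)$ holds at every point of $U$.
\end{remark}

\subsection{The non-uniruled directions}
\begin{proposition}\label{prop:nocontain}
Let $0\le D\simq-K_X$ and $x\in U$. Then $\Supp p^*D$ does not contain $V_s(x)$.
\end{proposition}
\begin{proof}
There is nothing to prove if $Z_s$ is a point. Otherwise let $v$ be the order of vanishing along $V_s(x)$. Its restriction to $K_s$ is the order of vanishing at a smooth point of $Z_s$. By the choice of $U$,
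\[
 a(v)=A_X(v)=\dim Z_s=A_{Z_s}(v|_{K_s}).
\]
Corollary~\ref{cor:global}, applied to $b=A_{X,D}$, gives $\dim Z_s-t_s\,v(D)\ge\dim Z_s$. Thus $v(D)=0$.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:proof}

\subsection{Successive minima}
We prove a more precise statement, in which the bound depends on the shape of the tower.

\begin{proposition}\label{prop:minima}
Let $x\in X$ be very general. Then $\mu_i(-K_X,x)=0$ for $i>r$. For $1\le\ell\le s$ and $i>r-r_\ell$, one has $\mu_i(-K_X,x)\le\beta_\ell$.
\end{proposition}
\begin{proof}
If no multiple of $-K_X$ has a nonzero section, all the minima vanish. Otherwise consider the subfield of $\C(X)$ generated by the ratios of sections of $-mK_X$, for all $m$. It is finitely generated. Choose $m$ such that $mK_X$ is Cartier and the ratios in degree $m$ generate this field. Let $\varphi:X\dashrightarrow Y$ be the map given by $|-mK_X|$, with $Y$ the closure of its image. Fix a nonzero section $\sigma_0$ of $-mK_X$.

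A general fibre $V_s(x)$ dominates $Y$. If it did not, some homogeneous polynomial would vanish on its image but not on $Y$. This would give a nonzero anti-pluricanonical section vanishing on $V_s(x)$, contrary to Proposition~\ref{prop:nocontain}. Hence $\dim Y\le r$, and $X\dashrightarrow Y\times T_s$ is dominant. By generic smoothness we may assume that $\varphi$ and $\varphi|_{V_s(x)}$ are smooth morphisms near $x$. We may also assume $\sigma_0(x)\ne0$. Put $y=\varphi(x)$.

Let $0\le D\simq-K_X$. A multiple of $D$ is the divisor of a section $\sigma$ of $-emK_X$, for some $e\ge1$. Near $x$ it is defined by $h=\sigma/\sigma_0^e\in\C(Y)$. By faithful flatness,
\[
 h\in\OO_{X,x}\cap\C(Y)=\OO_{Y,y}.
\]
If $\mult_xD>0$, then $h(y)=0$, and $D$ contains the fibre of $\varphi$ near $x$. Thus $\codim_x\Bs_x(-K_X,0)\le\dim Y\le r$. This proves the first assertion.

Now suppose $\mult_xD>\beta_\ell$. Then $p^*D$ contains $V_\ell(x)$, since otherwise its restriction would contradict Proposition~\ref{prop:mult}. Therefore $h$ vanishes on the closure $Y'$ of the image of $V_\ell(x)$ in $Y$, and $D$ contains $\varphi^{-1}(Y')$ near $x$. The variety $Y'$ does not depend on $D$. Near $x$ the fibres of $\varphi|_{V_s(x)}$ have dimension $r-\dim Y$, so
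\[
 \dim Y'\ge r_\ell-(r-\dim Y).
\]
Since $\varphi$ is smooth at $x$, it follows that
\[
 \codim_x\Bs_x(-K_X,\beta_\ell)\le\dim Y-\dim Y'\le r-r_\ell.
\]
The second assertion now follows from \eqref{eq:minima}.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:main}]
Given $1\le i\le r$, choose $\ell$ with $r_{\ell-1}\le r-i<r_\ell$. Proposition~\ref{prop:minima} and \eqref{eq:betabound} give
\[
 \mu_i(-K_X,x)\le C'_r\,\eps^{-(2^{r_{\ell-1}}-1)}\le C'_r\,\eps^{-(2^{r-i}-1)}.
\]
The vanishing for $i>r$ is part of the same proposition.
\end{proof}

\begin{proof}[Proof of the bound in Corollary~\ref{cor:index}]
Write $-K_X\simq\lambda H+R$ with $R\ge0$. Take a very general point $x$, outside $\Supp R$ and the base locus of $|H|$. Near $x$, the members $H'\in|H|$ through $x$ cut out a fibre of the associated map, which has codimension at least $i$. Each divisor $\lambda H'+R$ has multiplicity at least $\lambda$ at $x$. Hence $\codim_x\Bs_x(-K_X,t)\ge i$ for $t<\lambda$. This means $\mu_i(-K_X,x)\ge\lambda$, and Theorem~\ref{thm:main} applies.
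\end{proof}

\subsection{Anti-plurigenera and thresholds}
\begin{proof}[Proof of the bounds in Theorem~\ref{thm:sections}]
For (2), apply Corollary~\ref{cor:global} to $b=A_{X,B+H}$. It says that $(X,B+t_sH)$ is lc. Now use \eqref{eq:tj}.

For (1), fix a very general $x$ and write $V_\ell=V_\ell(x)$. The subvariety $V_{\ell-1}\subset V_\ell$ is a smooth fibre of a morphism to a variety of dimension $d_{\ell-1}$. Local coordinates on that variety give equations $y_\ell=(y_{\ell,1},\dots,y_{\ell,d_{\ell-1}})$ for $V_{\ell-1}$, valid on a neighbourhood of it in $V_\ell$.

Let $\sigma$ be a nonzero section of a Cartier multiple $NL$ on $V_\ell$. Its leading form along $V_{\ell-1}$ is
\[
 \sum_{|\alpha|=e}\sigma_\alpha\,y_\ell^\alpha,\qquad\sigma_\alpha\in H^0(V_{\ell-1},\OO(NL)).
\]
Here $e\le\mult_x\sigma\le N\beta_\ell$ by Proposition~\ref{prop:mult}. Record the lexicographically first $\alpha$ with $\sigma_\alpha\ne0$, and repeat the procedure with $\sigma_\alpha$. Starting from $\ell=s$, we obtain a vector $\nu(\sigma)\in\Z_{\ge0}^r$ whose entries in the $\ell$-th block are at most $N\beta_\ell$. It matters here that Proposition~\ref{prop:mult} applies to all sections on $V_\ell$, whether or not they extend to $X$.

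The vector $\nu(\sigma)$ is the exponent of the initial monomial of $\sigma$ at $x$, for a fixed monomial order. It is therefore defined for every nonzero germ on $V_s$ at $x$, and $\nu(\sigma^e)=e\nu(\sigma)$. On a finite-dimensional space of germs, the number of values of $\nu$ equals the dimension.

By Proposition~\ref{prop:nocontain}, the space $H^0(X,\OO_X(-mK_X))$ embeds in the space of germs on $V_s$ at $x$. A power of any of its elements is a section of a Cartier multiple of $-K_X$. Its vector $\nu$ thus has entries at most $m\beta_\ell$ in the $\ell$-th block. Consequently
\[
 h^0(X,\OO_X(-mK_X))\le\prod_{\ell=1}^s(1+m\beta_\ell)^{d_{\ell-1}}.
\]
We conclude by \eqref{eq:betabound} and the inequality
\[
 \sum_{\ell=1}^sd_{\ell-1}(2^{r_{\ell-1}}-1)\le\sum_{j=0}^{r-1}(2^j-1)=2^r-r-1.\qedhere
\]
\end{proof}

\section{Examples and further discussion}\label{sec:examples}

\subsection{Optimality of every exponent}
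We compute the minima of Ambro's weighted projective spaces \cite[Example~6.3]{Amb16}. Fix integers $r\ge1$ and $h\ge3$. Define
\[
 u_1=h,\qquad u_{j+1}=u_j(u_j+1),\qquad N=\prod_{j=1}^r(u_j+1),\qquad w_j=\frac{N}{u_j+1},
\]
and put $P_h=\PP(1,w_1,\dots,w_r)$. This is a well-formed $1/h$-lc Fano variety; see \cite[Proposition~9.1]{BDY} for $r\ge2$, while $P_h=\PP^1$ for $r=1$.

The recursion gives $u_{r+1}=hN$ and $1/(u_j+1)=1/u_j-1/u_{j+1}$. Hence $-K_{P_h}$ has degree
\[
 Q=1+\sum_{j=1}^rw_j=1+\frac{N-1}{h}\ge\frac Nh.
\]
Put $\lambda_j=Q/w_j$. These numbers increase with $j$, and
\begin{equation}\label{eq:lambda}
 \lambda_j\ge\frac{u_j+1}{h}\ge h^{2^{j-1}-1}.
\end{equation}

\begin{proposition}\label{prop:example}
At every point $x$ of the affine chart $\mathbb A^r\subset P_h$ on which the first coordinate is nonzero,
\[
 \mu_i(-K_{P_h},x)=\lambda_{r-i+1}\ge h^{2^{r-i}-1}\qquad(1\le i\le r).
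\]
The optimality assertions in Theorem~\ref{thm:main}, Corollary~\ref{cor:index} and Theorem~\ref{thm:sections} hold.
\end{proposition}
\begin{proof}
The sections of $-mK_{P_h}$ are the polynomials in $z_1,\dots,z_r$ of weighted degree at most $mQ$, where $z_j$ has weight $w_j$. This space is invariant under translations, so we may take $x=0$. Put $j=r-i+1$.

For each $l\ge j$ there is an effective anticanonical $\Q$-divisor equal to $\lambda_l\{z_l=0\}$ on the chart. If $t<\lambda_j$, then $\Bs_x(-K_{P_h},t)$ is therefore contained, on the chart, in $\{z_j=\dots=z_r=0\}$. This subspace has codimension $i$, so $\mu_i\ge\lambda_j$.

Conversely, restrict a section of $-mK_{P_h}$ to $\{z_{j+1}=\dots=z_r=0\}$. The result has ordinary degree at most $m\lambda_j$. It vanishes identically if the section has multiplicity greater than $m\lambda_j$ at the origin. This subspace has codimension $i-1$, so $\mu_i\le\lambda_j$.

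For $n>r$, take the product of $P_h$ with an abelian variety of dimension $n-r$. It is $1/h$-lc, its anticanonical divisor is nef, and its maximal rationally connected fibration has fibre $P_h$. All its anti-pluricanonical sections come from $P_h$, so its first $r$ minima are those just computed. Taking $\eps=1/h$ and $h\to\infty$ proves optimality in Theorem~\ref{thm:main}.

For Corollary~\ref{cor:index}, let $H$ be a Weil divisor of degree $w_j$ on $P_h$. Its sections include $1,z_j,\dots,z_r$, so the image of $|H|$ has dimension at least $i$. Moreover $-K_{P_h}\simq\lambda_jH$.

Finally, every monomial $z^\alpha$ with $0\le\alpha_l\le m\lambda_l/r$ for all $l$ is a section of $-mK_{P_h}$. By \eqref{eq:lambda},
\[
 h^0(P_h,\OO(-mK_{P_h}))\ge\prod_{l=1}^r\frac{m\lambda_l}{r}\ge r^{-r}m^rh^{2^r-r-1}.
\]
This proves optimality in Theorem~\ref{thm:sections}(1).
\end{proof}

\subsection{A large minimum forces a fibration}
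Proposition~\ref{prop:minima} gives a better bound than Theorem~\ref{thm:main} unless $r-i$ is one of the dimensions $r_j$. This has the following consequence.

\begin{corollary}\label{cor:gap}
Let $(X,B)$ be as in Theorem~\ref{thm:main}, and let $1\le i<r$. Suppose that at a very general point
\[
 \mu_i(-K_X,x)>C_r\,\eps^{-(2^{r-i-1}-1)}.
\]
Then $X$ has a dominant rational map whose general fibres are rationally connected of dimension exactly $r-i$. If the inequality holds for every $1\le i<r$, then the maximal rationally connected fibration of $X$ is birationally a composition of conic bundles.
\end{corollary}
\begin{proof}
Choose $\ell$ with $r_{\ell-1}\le r-i<r_\ell$. By Proposition~\ref{prop:minima} and \eqref{eq:betabound}, the hypothesis excludes $r_{\ell-1}\le r-i-1$. So $X\dashrightarrow Z_{\ell-1}$ has relative dimension $r-i$. If this holds for every $i$, then all the $d_j$ equal one.
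\end{proof}

\subsection{Further questions}
The constants $\gamma_d$ and $\kappa_d$ depend on the boundedness of terminal Fano varieties, and our proof gives no numerical value for $C_r$. In Proposition~\ref{prop:example} the ratio $\lambda_j/h^{2^{j-1}-1}$ tends to one when $r\ge2$. We do not know the best leading constants for the individual minima as $\eps\to0$.

Suppose that $-K_X$ has Iitaka dimension less than $r(X)$. Theorem~\ref{thm:main} still applies, but our examples do not cover this case. We have not determined the optimal exponents under this additional restriction.

\end{document}
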